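\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RSS}{\operatorname{RSS}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tb}{\tilde\beta}
\newcommand{\hb}{\hat\beta}

\begin{document}

\title{Hard Thresholding Pursuit Beyond Restricted Isometry:\\ Sharp Statistical and Computational Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
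\maketitle
\sloppy

\begin{abstract}
How large must the $s$ nonzero coefficients of a sparse linear model be for an estimator to match least squares on the true support? The sharp constant was known for nearly isometric designs. We find it for designs with unit columns and a lower sparse eigenvalue $\phi\in(0,1)$, with no upper eigenvalue condition. The statistical threshold is $\sigma\{2\log(p/s)/\phi\}^{1/2}$. It follows from a comparison inequality showing that a scaled orthogonal design is least favourable, which also gives the sharp threshold for exact support recovery. A damped form of hard thresholding pursuit matches the oracle in polynomial time above $\sigma\{2\log(p/s)\}^{1/2}/\phi$, without knowing $s$, $\sigma$ or $\phi$. Under a hardness hypothesis for negatively spiked sparse principal component analysis, this second constant cannot be lowered. The procedure also adapts to signals with both strong and weak coordinates.
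\end{abstract}

\section{Introduction}
We observe
\[
y=X\beta^*+\xi ,
\]
where $X\in\R^{n\times p}$ is deterministic with columns of unit length, $\xi$ is noise of level $\sigma$, and $\beta^*$ has support $S$ of size $s$. (For columns of length $n^{1/2}$, replace $\sigma$ by $\sigma/n^{1/2}$ in thresholds and $\ell_2$ bounds.) Put
\[
L=\log(p/s),\qquad a=\min_{j\in S}|\beta_j^*|,\qquad \phi_m(X)=\min_{0<\|h\|_0\le m}\|Xh\|^2/\|h\|^2 .
\]
The oracle $\tb$, which is least squares on $S$, has risk of order $\sigma^2s$. The minimax risk over $s$-sparse vectors has order $\sigma^2sL$. A beta-min condition is a lower bound on $a$ that removes the factor $L$.

\citet{zhang2025} studied this question for Hard Thresholding Pursuit \citep[HTP;][]{foucart2011}. Their Theorem~3 gives error $O(\sigma^2s)$ when $a\ge(1+3\epsilon)\sigma\sqrt{2L}$. It needs nearly exact knowledge of $s$ and a restricted isometry (RIP) constant below $\epsilon^2\wedge0.005$. Their adaptive procedure needs $a\ge C\sigma\sqrt{\log p}$. We treat the whole range of conditioning, and adapt at the sharp constant.

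\subsection{Main results}
Fix $\phi,\epsilon\in(0,1)$, let the noise be Gaussian and let $p/s\to\infty$. Two thresholds appear:
\[
a_{\rm stat}=\frac{\sigma\sqrt{2L}}{\sqrt\phi},\qquad a_{\rm comp}=\frac{\sigma\sqrt{2L}}{\phi}.
\]

\begin{proposition}\label{p1}
If $\phi_{2s}(X)\ge\phi$ and $a\ge(1+\epsilon)a_{\rm stat}$, some estimator has $1+o(1)$ times the oracle risk. At $a=(1-\epsilon)a_{\rm stat}$, there are designs with $\phi_{2s}(X)\ge\phi$ on which the minimax risk has order at least $\sigma^2sL$. The corresponding threshold for exact support recovery is $\sigma(\sqrt{2\log p}+\sqrt{2\log s})/\sqrt\phi$.
\end{proposition}

\begin{proposition}\label{p2}
Suppose $sL=o(n)$ and $\phi_m(X)\ge\phi$ with $m\ge Cs/(\epsilon^2\phi)$. If $a\ge(1+\epsilon)a_{\rm comp}$, a polynomial-time procedure that takes only $X$, $y$ and $\epsilon$ as input satisfies
\[
\|\hb-\tb\|^2=O(\sigma^2s/L)
\]
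with probability tending to $1$. Under Hypothesis~\ref{hyp} below, no polynomial-time procedure has this guarantee with $1-\epsilon$ in place of $1+\epsilon$.
\end{proposition}

Proposition~\ref{p1} summarizes Theorems~\ref{t:stat} and~\ref{t:lower}. Proposition~\ref{p2} summarizes Theorems~\ref{t:adapt} and~\ref{t:hard}. Only Theorem~\ref{t:hard} is conditional.

\subsection{Related literature and comparison}
For orthogonal designs, \citet{butucea2018} found the sharp thresholds for support recovery and \citet{ndaoud2019} found the one for oracle estimation. \citet{ndaoud2020} reached the constant $\sqrt2$ in regression by iterative thresholding, in the limit where the RIP constant tends to zero. In that limit $a_{\rm stat}$ and $a_{\rm comp}$ coincide.

For general designs, the closest upper bounds use concave penalties. A signal condition inversely proportional to the lower sparse eigenvalue appears in the analysis of MCP by \citet{zhang2010}. \citet{feng2019} obtained the oracle rate under a restricted eigenvalue condition, adaptively in $s$, without identifying the threshold constant. \citet{wainwright2009} and \citet{gao2025} determined the information-theoretic requirements of exact recovery under correlated Gaussian designs up to constant factors. Computational gaps governed by the restricted eigenvalue were shown by \citet{zwj2014} and \citet{gao2025}. \citet{kelner2024} and \citet{buhai2024} reduced negatively spiked sparse principal component analysis (PCA) to ill-conditioned regression. Our reduction concerns a fixed condition number and preserves the leading constant.

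Several tools come from earlier work. Our comparison inequality is a version for composite hypotheses of the entropic Kneser--Poulsen theorem of \citet{aishwarya2024}, and we prove it by Slepian-type interpolation. Our iteration is a Frank--Wolfe method for the quadratic envelope of the sparsity constraint \citep{carlsson2020}. We also use the transfer principle of \citet{oliveira2016}, the greedy approximation argument of \citet{barron2008}, and a penalty of the type in \citet{birge2001}.

\subsection{Main contributions}
\begin{itemize}
\item We find the sharp statistical thresholds for oracle estimation and exact recovery, assuming only a lower bound on $\phi_{2s}(X)$.
\item We give an adaptive polynomial-time procedure that matches the oracle to first order above $a_{\rm comp}$, for every $\phi$.
\item We show by an average-case reduction that the gap between $a_{\rm stat}$ and $a_{\rm comp}$ is unavoidable under Hypothesis~\ref{hyp}.
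\end{itemize}

\subsection{Organization}
Section~\ref{s:alg} presents the algorithms and their guarantees. Section~\ref{s:sharp} establishes the two thresholds. Section~\ref{s:general} drops exact sparsity, and Section~\ref{s:concl} lists what remains open. All proofs are in the appendix, which begins with a road map.

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean norm and $\triangle$ for symmetric difference. The map $\mathcal T_k$ keeps $k$ entries of largest magnitude and sets the rest to zero. For $T\subseteq\{1,\dots,p\}$, $P_T$ is the projection onto the columns in $T$, $\hb^T$ is a least squares fit supported in $T$, and $\RSS(T)=\|y-P_Ty\|^2$. The condition $\mathrm{RIP}(m,\delta)$ means that $\big|\|Xh\|^2-\|h\|^2\big|\le\delta\|h\|^2$ for all $m$-sparse $h$. The class $\Omega_{s,a}$ consists of the vectors with at most $s$ nonzero entries, each of magnitude at least $a$.

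In asymptotic statements, $n\to\infty$ and $p/s\to\infty$, while $\phi$, $\psi$ and $\epsilon$ are fixed. Constants $c,C>0$ depend only on these three numbers. The sparsity $s\ge1$ may stay bounded.

\section{Oracle estimation and adaptation of damped HTP}\label{s:alg}

\subsection{Damped hard thresholding}
Algorithm~\ref{a1} thresholds a gradient step of length $1/\kappa$, where $\kappa$ stands for the \emph{lower} sparse eigenvalue. Such a long step is unstable, so the iterate moves only part of the way toward the result.

\begin{algorithm}[h]
\caption{Damped hard thresholding}\label{a1}
\begin{algorithmic}[1]
\REQUIRE $X$, $y$, a size $k$ and $\kappa\in(0,1]$.
\STATE Set $b=0$ and $V=0$.
\LOOP
\STATE $g=X^\top(y-Xb)$, \quad $u=\mathcal T_k(b+g/\kappa)$, \quad $F=\|y-Xb\|^2+\kappa V$.
\STATE $\Gamma=2\ip{g}{u-b}-\kappa\|u-b\|^2+\kappa V$. Stop if $\Gamma\le F/n^2$.
\STATE Choose $\gamma\in[0,1]$ to minimize $-\gamma\Gamma+\gamma^2\{\|X(u-b)\|^2-\kappa\|u-b\|^2\}$.
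\STATE $V\leftarrow(1-\gamma)V+\gamma(1-\gamma)\|u-b\|^2$, then $b\leftarrow b+\gamma(u-b)$.
\ENDLOOP
\ENSURE $\mathcal T_k(b)$ and the set $T$ of the $k$ retained indices.
\end{algorithmic}
\end{algorithm}

At every iteration there is a random $k$-sparse vector $U$ with
\begin{equation}\label{e:U}
b=\E_UU,\qquad V=\E_U\|U-b\|^2 .
\end{equation}
Indeed, $U=0$ initially, and line 6 replaces $U$ by $u$ with probability $\gamma$. The vector $U$ is used only in the analysis.

\begin{lemma}\label{l:time}
Let $R_k=\min_{|T|\le k}\RSS(T)$. If $R_k>0$, Algorithm~\ref{a1} makes at most $96k^2n^4\kappa^{-2}\log\{2k\|y\|^2/(\kappa R_k)\}$ updates, for any design with unit columns.
\end{lemma}

If $R_k=0$ and the loop never stops, the proof shows that $b$ converges to a $k$-sparse exact fit. We then take this limit as the final iterate; it satisfies the stopping rule.

\subsection{$\ell_2$ error bounds}
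\begin{assumption}\label{as:noise}
$\E\exp\ip{u}{\xi}\le\exp(\sigma^2\|u\|^2/2)$ for all $u\in\R^n$.
\end{assumption}
\begin{assumption}\label{as:design}
$\phi_m(X)\ge\phi$ for some $m\ge2s$ and $\phi\in(0,1]$. We put $\theta=2s(1-\phi)/(m-1)$.
\end{assumption}

\begin{theorem}[Known sparsity]\label{t:known}
Let Assumptions~\ref{as:noise} and~\ref{as:design} hold and let $\epsilon\in(0,1)$. Run Algorithm~\ref{a1} with $k=s$ and $\kappa\le\phi$, and suppose $\kappa-2\theta\ge\psi>0$.
\begin{itemize}
\item[(a)] If $a\ge(1+\epsilon)\sigma\sqrt{2L}/\psi$ and $n\ge C$, then
\[
\E\|\mathcal T_s(b)-\tb\|^2\le C\sigma^2\{s(s/p)^c+1/n\}.
\]
\item[(b)] If $a\ge(1+\epsilon)\sigma\sqrt{2\log p}/\psi+\sigma\sqrt{2\log s/\phi}$, then $\pr(T=S)\to1$.
\end{itemize}
\end{theorem}

\begin{remark}
For Gaussian noise the oracle risk is $\sigma^2\tr(X_S^\top X_S)^{-1}\ge\sigma^2s$, so (a) gives that risk with leading constant $1$. Under $\mathrm{RIP}(3s,\delta)$ we have $\theta\le\delta$, and $\kappa=1-\delta$ allows $\psi=1-3\delta$. The condition $\delta<\epsilon^2\wedge0.005$ of \citet{zhang2025} thus becomes $\delta<1/3$, at a cost in the threshold that is linear in $\delta$. If $m/s\to\infty$, any $\psi<\phi$ is allowed, however small $\phi$ is.
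\end{remark}

\subsection{Adaptation to the sparsity, the variance and the design}
Fix an accuracy $\epsilon\in(0,1/20]$ and define
\[
\Lambda(k)=k\log\frac{ep}{\epsilon k},\qquad \tau(k)=\frac{k}{\log(ep/k)},\qquad s_{\max}=\max\{k\le p:\Lambda(k)\le\epsilon n/4\},
\]
with $\Lambda(0)=\tau(0)=0$. A \emph{forward step} adds to a set $T$ an index $j\notin T$ that maximizes $|X_j^\top(y-P_Ty)|$. Algorithm~\ref{a2} follows the layout of \citet{zhang2025}: an information criterion, then a comparison of smallest fitted coefficients.

\begin{algorithm}[h]
\caption{Adaptive damped HTP}\label{a2}
\begin{algorithmic}[1]
\REQUIRE $X$, $y$ and $\epsilon$.
\STATE Let $N=\lceil\log n\rceil$. For $1\le k\le s_{\max}$ and $\kappa\in\{1/N,2/N,\dots,1\}$, run Algorithm~\ref{a1} and extend its output set by forward steps to size $s_{\max}$. Let $\mathcal C$ contain $\emptyset$, the output sets and all their extensions.
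\STATE Put $\hat\sigma^2=\min_{T\in\mathcal C}\RSS(T)/n$. Let $\hat T$ minimize over $\mathcal C$ the criterion
\[\IC(T)=\RSS(T)+2(1+10\epsilon)\hat\sigma^2\Lambda(|T|).\]
\STATE Call $T\in\mathcal C$ admissible if $|T\triangle\hat T|\le\tau(|\hat T|)$, $\|X(\hb^T-\hb^{\hat T})\|^2\le\hat\sigma^2\tau(|\hat T|)$ and $\|X^\top(y-P_Ty)\|_\infty\le(1+\epsilon)\hat\sigma\sqrt{2\log p}$.
\STATE Let $\hat S$ be an admissible set maximizing $\min_{j\in T}|\hb^T_j|$, or $\hat S=\hat T$ if none exists.
\ENSURE $\hb=\hb^{\hat S}$.
\end{algorithmic}
\end{algorithm}

\begin{assumption}\label{as:adapt}
$sL=o(n)$, $\theta\le\epsilon^2\phi$, and $\|\xi\|^2/(n\sigma^2)\to1$ in probability.
\end{assumption}

The condition on $\theta$ holds if $m\ge1+2s/(\epsilon^2\phi)$. It also holds under $\mathrm{RIP}(3s,\epsilon^2/2)$. The condition on $\|\xi\|$ lets us estimate $\sigma$ and bound the running time.

\begin{theorem}[Adaptation]\label{t:adapt}
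Under Assumptions~\ref{as:noise}--\ref{as:adapt}, the following hold with probability tending to $1$.
\begin{itemize}
\item[(a)] If $a\ge(1+10\epsilon)a_{\rm comp}$, then $\|\hb-\tb\|^2+\|X(\hb-\tb)\|^2\le C\sigma^2s/L$ and $|\hat S\triangle S|\le Cs/L$. The running time is polynomial in $n$, $p$ and $\log(2+\|y\|/\sigma)$.
\item[(b)] If $a\ge(1+10\epsilon)\sigma\sqrt{2\log p}/\phi+\sigma\sqrt{2\log s/\phi}$, then $\hat S=S$ and $\hb=\tb$.
\item[(c)] If $\mathcal C$ is replaced by all sets of size at most $s_{\max}$, the error bounds in (a) hold already for $a\ge(1+10\epsilon)a_{\rm stat}$.
\end{itemize}
\end{theorem}

\section{Sharp thresholds under the beta-min condition}\label{s:sharp}
In this section $\xi\sim N(0,\sigma^2I_n)$.

\subsection{The statistical threshold}
If $X^\top X\succeq\phi I_p$, one can reduce the problem to the sequence model $\sqrt\phi\,\beta^*+N(0,\sigma^2I_p)$ by adding noise. This is impossible when $p>n$. The next lemma shows that a comparison along sparse directions is enough.

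Let $\beta$ have a finitely supported prior, and let $\mathcal K_T$ be the convex hull of the atoms with support $T$. For $G\succeq0$, consider the observation $G^{1/2}\beta+N(0,I_p)$. Given this observation, let $H(G)$ be the conditional entropy of $\supp\beta$, and let $e(G)$ be the least probability of misidentifying $\supp\beta$. By sufficiency, regression with $\sigma=1$ is the case $G=X^\top X$.

\begin{lemma}[Comparison]\label{l:comp}
Let $G_0,G_1\succeq0$ and $K=G_1-G_0$. Suppose $h^\top Kh\ge0$ for all $h\in\mathcal K_T-\mathcal K_{T'}$ with $T\ne T'$. Then $H(G_1)\le H(G_0)$ and $e(G_1)\le e(G_0)$. Moreover, for $G_t=G_0+tK$ and $0<t<1$,
\begin{equation}\label{e:dH}
\frac{d}{dt}H(G_t)=-\frac14\E\,(\mu_T-\mu_{T'})^\top K(\mu_T-\mu_{T'}),
\end{equation}
where $T,T'$ are independent posterior draws of the support under $G_t$, and $\mu_T$ is the posterior mean of $\beta$ given that its support is $T$.
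\end{lemma}

\begin{theorem}[Upper bound]\label{t:stat}
Suppose only that $\phi_{2s}(X)\ge\phi$.
\begin{itemize}
\item[(a)] For all $n,p,s,a$, the minimax probability of misidentifying the support over $\Omega_{s,a}$ is at most its value in the sequence model $\sqrt\phi\,\beta^*+N(0,\sigma^2I_p)$. It tends to $0$ if $\sqrt\phi\,a\ge(1+\epsilon)\sigma(\sqrt{2\log p}+\sqrt{2\log s})$.
\item[(b)] If $L$ exceeds an absolute constant and $\sqrt\phi\,a\ge\sigma(\sqrt{2L}+3\sqrt{\log L})$, there is an estimator such that
\[
\E\|\hb-\beta^*\|^2\le\E\|\tb-\beta^*\|^2+\frac{2\sigma^2s}{\phi L}\qquad\text{for all }\beta^*\in\Omega_{s,a}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Lower bound]\label{t:lower}
Let $\phi,\epsilon\in(0,1)$, $2s\le m\le p$ and $m\log(ep/m)=o(n)$. There are designs with unit columns and $\phi_m(X)\ge\phi$ for which the following hold over $\Omega_{s,a}$.
\begin{itemize}
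\item[(a)] If $\sqrt\phi\,a=(1-\epsilon)\sigma(\sqrt{2\log p}+\sqrt{2\log s})$, the minimax probability of misidentifying the support tends to $1$.
\item[(b)] If $a=(1-\epsilon)a_{\rm stat}$, the minimax squared $\ell_2$ risk is eventually at least $\epsilon sa^2/8$.
\end{itemize}
\end{theorem}

\subsection{The computational threshold}
Negatively spiked sparse PCA is conjectured to need about $s^2$ samples in polynomial time \citep{brennan2020,kelner2024,buhai2024}. We assume the following recovery form, with a nonnegative spike. Algorithms may use exact real arithmetic and Gaussian sampling.

\begin{hypothesis}\label{hyp}
Fix any $\delta\in(0,1)$. Let $d=s^3$, $n=\lceil s^{3/2}\rceil$ and $v=1_S/\sqrt s$, where $S$ is a uniformly random $s$-subset of $\{1,\dots,d\}$. Given $n$ independent samples from $N(0,I_d-\delta vv^\top)$, no randomized polynomial-time algorithm finds, with probability at least $1/2$ for all large $s$, a set of size at most $s$ containing half of $S$.
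\end{hypothesis}

\begin{remark}
The hypothesis is unproved, but the usual low-degree evidence supports it. Let $\ell$ be the overlap of two independent supports, so that $\E\ell^{2k}\le(2k)^{2k}/s$. By the formula of \citet{bkw2020}, the degree-$2D$ likelihood ratio against $N(0,I_d)$ has squared norm at most $1+\sum_{k=1}^D(en/k)^k\E(\ell/s)^{2k}$. This is $1+O(1/s)$ for $D\le c\sqrt s$.
\end{remark}

\begin{theorem}[Hardness]\label{t:hard}
Assume Hypothesis~\ref{hyp} and fix $\phi,\epsilon\in(0,1)$. For every sufficiently large integer $q$, put $p=s^q$, $n=\lceil s^{3/2}\rceil$, $m=\lceil s^{5/4}\rceil$ and $a=(1-\epsilon)a_{\rm comp}$. No randomized polynomial-time estimator, even one given $s$, $\sigma$ and $\phi$, satisfies
\[
\pr\big(\|\hb-\beta^*\|^2\le sa^2/8\big)\ge3/4
\]
for all large $s$, all $X$ with unit columns and $\mathrm{RIP}(m,1-\phi)$, and all $\beta^*\in\Omega_{s,a}$ with $s$ nonzero entries.
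\end{theorem}

Theorem~\ref{t:adapt} applies along the same sequence. The hard designs satisfy two-sided RIP, so adding an upper eigenvalue condition does not lower $a_{\rm comp}$.

\section{Analysis of general signals}\label{s:general}
Now let $\beta^*\in\R^p$ be arbitrary, and let $S$ be any deterministic set of $s$ coordinates, thought of as the strong ones. Keep $a=\min_{j\in S}|\beta_j^*|$, and regard $\beta^*_S$ and $\beta^*_{S^c}$ as vectors in $\R^p$. Put $w=X\beta^*_{S^c}$, and let $\tb$ be the least squares fit of $y-w$ on $S$.

\begin{theorem}\label{t:general}
Let Assumptions~\ref{as:noise}--\ref{as:adapt} hold, with $a\ge(1+10\epsilon)a_{\rm comp}$ and $\|w\|^2=o(\sigma^2n)$. With probability tending to $1$, the output of Algorithm~\ref{a2} satisfies
\[
\|X(\hb-\beta^*)\|\le\|P_S\xi\|+C\big(\sigma\sqrt{s/L}+\|w\|\big).
\]
If $\|w\|^2=o(\sigma^2sL)$, then also
\[
\|\hb-\beta^*\|\le\|\tb-\beta^*_S\|+\|\beta^*_{S^c}\|+C\big(\sigma\sqrt{s/L}+\|w\|\big).
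\]
\end{theorem}

For sparse $\beta^*$ under RIP, $\|w\|\le C\|\beta^*_{S^c}\|$, and the squared error has order $\sigma^2s+\|\beta^*_{S^c}\|^2$. \citet{zhang2025} obtain this order when the number of strong coordinates is given. Their adaptive bound (Corollary~6) has $\sigma^2s\log p$ in place of $\sigma^2s$ once $\|\beta^*_{S^c}\|$ exceeds $C\sigma\sqrt{\log p}$. Theorem~\ref{t:general} removes that factor throughout the range $\|w\|^2=o(\sigma^2sL)$.

\section{Conclusion and Discussion}\label{s:concl}
Over designs with lower sparse eigenvalue $\phi$, oracle estimation is impossible below $a_{\rm stat}$, possible above it, and possible in polynomial time above $a_{\rm comp}$.

The results have several limits. The optimality of $a_{\rm comp}$ is conditional, and is shown only when $p$ is a large power of $s$. We do not know whether Theorem~\ref{t:adapt}(b) is optimal for polynomial-time exact recovery when $\log s\asymp\log p$. Theorem~\ref{t:stat} is nonconstructive and uses $s$, $a$ and $\sigma$; its adaptive counterpart, Theorem~\ref{t:adapt}(c), needs the additional bound on $\theta$. The designs of Theorem~\ref{t:lower} have large upper sparse eigenvalues, so the statistical threshold under two-sided RIP may be smaller. Finally, our guarantees concern a modified iteration and not plain HTP, and the iteration bound in Lemma~\ref{l:time} is crude.

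\appendix
\section{Road map and preliminaries}
Appendix~\ref{ap:known} compares the final iterate of Algorithm~\ref{a1} directly with the oracle. Appendix~\ref{ap:adapt} shows that $\mathcal C$ contains a set with a small criterion value, and that every such set is close to $S$. Appendix~\ref{ap:stat} proves the comparison lemma and the statistical bounds. Appendix~\ref{ap:hard} gives the reduction.

By scaling we take $\sigma=1$, except in Appendix~\ref{ap:hard}. Appendices~\ref{ap:known} and~\ref{ap:adapt} use the setting of Section~\ref{s:general}; the exactly sparse case is $w=0$. Put $r=(I-P_S)\xi$ and $z=X^\top r$. Then
\[
y=X\tb+r+w,\qquad z_S=0 .
\]
Each $z_j$ is sub-Gaussian with variance proxy $1$. For $j\in S$, $\tb_j-\beta_j^*$ has proxy $1/\phi$. We use three elementary facts.

First, Assumption~\ref{as:design} implies the transfer inequality
\begin{equation}\label{e:transfer}
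\|Xh\|^2\ge\phi\|h\|^2-\frac{\theta}{2s}\|h\|_1^2\qquad(h\in\R^p).
\end{equation}
To see this, put $K=X^\top X-\phi I$. Let $\bar h$ be the average of $m$ independent copies of $\|h\|_1\operatorname{sign}(h_J)e_J$, where $\pr(J=j)=|h_j|/\|h\|_1$. Since $\bar h$ is $m$-sparse,
$0\le\E\bar h^\top K\bar h=(1-1/m)h^\top Kh+(1-\phi)\|h\|_1^2/m$.

Second, let $\beta$ be supported in $S$, and let $T$ index $s$ entries of $b$ of largest magnitude. Then
\begin{equation}\label{e:top}
\|\beta_{S\setminus T}\|^2\le2\|b-\beta\|^2,\qquad\|\mathcal T_s(b)-\beta\|\le2\|b-\beta\|.
\end{equation}
For the first bound, pair each $j\in S\setminus T$ with a distinct $j'\in T\setminus S$ and use $|\beta_j|\le|\beta_j-b_j|+|b_{j'}|$. The second holds because $\mathcal T_s(b)$ is a nearest $s$-sparse vector to $b$.

Third, for a projection $\Pi$ of rank $d$, a standard Gaussian $\zeta$ independent of $\xi$, and $0<t<1$,
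\begin{equation}\label{e:mgf}
\E e^{t\|\Pi\xi\|^2/2}=\E e^{\sqrt t\ip{\Pi\zeta}{\xi}}\le(1-t)^{-d/2}.
\end{equation}

\section{Proofs of Lemma~\ref{l:time} and Theorem~\ref{t:known}}\label{ap:known}
Define $\Gamma(u')=2\ip{g}{u'-b}-\kappa\|u'-b\|^2+\kappa V$. Completing the square shows that $u$ maximizes $\Gamma(u')$ over $k$-sparse $u'$. Expanding the update shows that the quantity minimized in line 5 is exactly the change in $F$.

\begin{proof}[Proof of Lemma~\ref{l:time}]
Consider an iteration that does not stop, and put $M=\E_U\|u-U\|^2=\|u-b\|^2+V$. Since $u-U$ is $2k$-sparse and the columns have unit length,
\[
\|X(u-b)\|\le\|u-b\|_1\le\sqrt{2kM},\qquad\|g\|_\infty\le\sqrt F .
\]
From $\Gamma\ge0$ we get $\kappa M\le2\kappa V+2\sqrt{2kFM}\le2F+\kappa M/2+4kF/\kappa$. Hence $M\le12kF/\kappa^2$ and $\|X(u-b)\|^2\le24k^2F/\kappa^2$. The choice $\gamma=\kappa^2/(48k^2n^2)$ then multiplies $F$ by at most $1-\kappa^2/(96k^2n^4)$.

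Initially $F=\|y\|^2$. With $U'$ an independent copy of $U$, at every iteration
\[
R_k\le\E_U\|y-XU\|^2=\|y-Xb\|^2+\tfrac12\E\|X(U-U')\|^2\le\|y-Xb\|^2+2kV\le2kF/\kappa .
\]
This gives the bound on the number of updates. If the loop never stops, then $F$, $V$ and $\|u-b\|$ decay geometrically, so $b$ converges to a $k$-sparse exact fit.
\end{proof}

\begin{lemma}\label{l:det}
Let $k=s$, $\kappa\le\phi$, $\eta\ge n^{-2}$, $0<\psi_1\le\kappa-2\theta-6\eta$ and $\lambda\ge0$. Put
\[
\rho=\sum_{j\notin S}(z_j^2-\lambda^2)_++\sum_{j\in S}(\lambda^2-\psi_1^2\tb_j^2)_+ .
\]
At the final iterate, $W=\|b-\tb\|^2+V$ satisfies
\[
\eta W\le\rho/\psi_1+\|w\|^2/(2\eta)+2\|r+w\|^2/n^2 .
\]
\end{lemma}
\begin{proof}
Put $h=b-\tb$. By \eqref{e:U}, $W=\E_U\|U-\tb\|^2$. The stopping rule gives
\[
\Gamma(\tb)=2\|Xh\|^2-2\ip{r+w}{Xh}-2\kappa\|h\|^2+\kappa W\le F/n^2 .
\]
Use $F\le2\|r+w\|^2+2\|Xh\|^2+W$ and $2\ip{w}{Xh}\le2\eta\|Xh\|^2+\|w\|^2/(2\eta)$ to obtain
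\begin{equation}\label{e:stop}
2(1-2\eta)\|Xh\|^2-2\kappa\|h\|^2+(\kappa-\eta)W\le2\ip zh+\frac{\|w\|^2}{2\eta}+\frac{2\|r+w\|^2}{n^2}.
\end{equation}
Since $U-\tb$ is $2s$-sparse, $\|h\|_1^2\le2sW$. Thus $\|Xh\|^2\ge\phi\|h\|^2-\theta W$ by \eqref{e:transfer}. As $\kappa\le\phi\le1$ and $\|h\|^2\le W$, the left side of \eqref{e:stop} is at least $(\kappa-2\theta-5\eta)W\ge(\psi_1+\eta)W$.

For a realization of $U$, let $A=S\setminus\supp U$ and $B=\supp U\setminus S$. Then $|B|\le|A|$, so $\|z_B\|^2\le\psi_1^2\|\tb_A\|^2+\rho$. Therefore
\[
2\ip{z}{U-\tb}=2\ip{z_B}{U_B}\le\psi_1\|U_B\|^2+\|z_B\|^2/\psi_1\le\psi_1\|U-\tb\|^2+\rho/\psi_1 .
\]
Averaging over $U$ gives $2\ip zh\le\psi_1W+\rho/\psi_1$. Substitute this in \eqref{e:stop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:known}]
Take $\eta=\epsilon\psi/24$ and $\psi_1=(1-\epsilon/4)\psi$. Note that $(1+\epsilon)(1-\epsilon/4)\ge1+\epsilon/2$, and that $\psi_1(\tb_j-\beta^*_j)$ has variance proxy at most $1$.

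For (a), let $\lambda=(1+\epsilon/4)\sqrt{2L}$. Since $\psi_1a-\lambda\ge(\epsilon/4)\sqrt{2L}$, the sub-Gaussian tails give
\begin{equation}\label{e:rho}
\E\rho\le4pe^{-\lambda^2/2}+s\lambda^2e^{-\epsilon^2L/16}\le Cse^{-cL}.
\end{equation}
Now apply Lemma~\ref{l:det}, the bound $\E\|r\|^2\le n$, and \eqref{e:top}.

For (b), let $\lambda=(1+\epsilon/4)\sqrt{2\log p}$. With probability tending to $1$, $\|z\|_\infty\le\lambda$ and
$\sqrt\phi\max_{j\in S}|\tb_j-\beta_j^*|\le\sqrt{2\log s}+(\epsilon/4)\sqrt{2\log p}$.
Then $\psi_1\min_{j\in S}|\tb_j|\ge\lambda$, so $\rho=0$ and $W=O_P(1/n)$. By \eqref{e:top}, $\lambda^2|S\setminus T|\le2W$, and hence $\pr(T=S)\to1$.
\end{proof}

\section{Proofs of Theorems~\ref{t:adapt} and~\ref{t:general}}\label{ap:adapt}
All statements below hold for large $L$, with probability tending to $1$. Put $\nu=s/L^2+1/n$. Assumption~\ref{as:adapt} gives $\nu=o(s/L)$ and $2s\le s_{\max}$.

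\paragraph{Step 1: noise bounds.}
Let $\Pi_{A,B}$, for $A\subseteq S$ and $B\subseteq S^c$, be deterministic projections of rank at most $2(|A|+|B|)$. We claim that, simultaneously for all $A$ and $B$,
\begin{equation}\label{e:local}
\|\Pi_{A,B}\xi\|^2\le2L|B|+3\sqrt L(|A|+|B|)+s/L^2 .
\end{equation}
Put $t=1-1/L$, $q=Le^{-\sqrt L}$ and
\[
Z=\log\sum_{A,B}\exp\big\{t\|\Pi_{A,B}\xi\|^2/2-L|B|-\sqrt L(|A|+|B|)\big\}.
\]
The term with $A=B=\emptyset$ shows that $Z\ge0$. By Jensen's inequality and \eqref{e:mgf},
$\E Z\le\log\{(1+q)^s(1+qs/p)^p\}\le2sq$. Markov's inequality gives $Z\le s/(4L^2)$ outside an event of probability $8qL^2\to0$. Each exponent is at most $Z$, which proves \eqref{e:local}.

We also have, for all $T$ with $|T|\ge s$,
\begin{equation}\label{e:global}
(1-\epsilon)\|(P_{S\cup T}-P_S)\xi\|^2\le2(1+\epsilon)\Lambda(|T|).
\end{equation}
Indeed, by \eqref{e:mgf} this fails with probability at most
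$\sum_{k=s}^p\binom pk\epsilon^{-k/2}e^{-(1+\epsilon)\Lambda(k)}\le\sum_{k=s}^pe^{-\epsilon\Lambda(k)}$.
The last sum tends to $0$, because $\Lambda(s)\to\infty$ and $\Lambda'\ge1$ on $(0,p]$.

\paragraph{Step 2: a good candidate.}
We show that some $T^\circ\in\mathcal C$ with $s\le|T^\circ|\le2s$ satisfies
\begin{equation}\label{e:good}
\RSS(T^\circ)\le\|r+w\|^2+C(\nu+\|w\|^2),\qquad L(|T^\circ|-s)\le C(\nu+\|w\|^2).
\end{equation}
In Theorem~\ref{t:adapt}(c), take $T^\circ=S$. Otherwise consider the run with $k=s$ and the largest grid value $\kappa\le\phi$. For $\psi=(1-3\epsilon^2)\phi$, we eventually have $\kappa-2\theta\ge\psi$, and $\psi a\ge(1+\epsilon)\sqrt{2L}$. Choose the parameters as in the proof of Theorem~\ref{t:known}(a). Lemma~\ref{l:det}, \eqref{e:rho} and Markov's inequality give $W+\rho\le C(\nu+\|w\|^2)$.

Let $T_0$ be the output set and $A=S\setminus T_0$. By \eqref{e:top} and the definition of $\rho$,
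\[
\|\tb_A\|^2\le2W,\qquad2L|A|\le\lambda^2|A|\le2W+\rho .
\]
If $A=\emptyset$, take $T^\circ=T_0=S$. Otherwise let $T_i$ be the set after $i$ forward steps. Put $g^i=X^\top(y-P_{T_i}y)$ and $d_i=\RSS(T_i)-\|y-X\tb\|^2$. Since $g^i$ vanishes on $T_i\supseteq T_0$, convexity and the definition of a forward step give
\[
d_i\le2\ip{g^i}{\tb-\hb^{T_i}}\le2\|\tb_A\|_1\|g^i\|_\infty,\qquad d_{i+1}\le d_i-\|g^i\|_\infty^2 .
\]
While $d_{i+1}>0$, these imply $1/d_{i+1}\ge1/d_i+1/(4\|\tb_A\|_1^2)$. Hence $d_i\le4\|\tb_A\|_1^2/i$, and $d_{|A|}\le4\|\tb_A\|^2\le8W$. The set $T^\circ=T_{|A|}$ satisfies \eqref{e:good}.

\paragraph{Step 3: the variance estimate.}
By \eqref{e:good}, $\hat\sigma^2\le1+o(1)$. For every $T$ with $|T|\le s_{\max}$,
\[
\RSS(T)^{1/2}\ge\|(I-P_{S\cup T})\xi\|-\|w\| .
\]
Enlarge $T$ to size $s_{\max}$. Then \eqref{e:global} gives $\|(P_{S\cup T}-P_S)\xi\|^2\le3\epsilon n/4$, while $\|P_S\xi\|^2=o(n)$. Thus $R_{s_{\max}}\ge(1-\epsilon)n$. This bounds the running time through Lemma~\ref{l:time}, and gives $\hat\sigma^2\ge1-\epsilon$. Since $\epsilon\le1/20$, the multiplier $\omega=2(1+10\epsilon)\hat\sigma^2$ satisfies
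\begin{equation}\label{e:omega}
2(1+8\epsilon)\le\omega\le2(1+11\epsilon).
\end{equation}
With $\IC^*=\|r+w\|^2+\omega\Lambda(s)$, it follows from \eqref{e:good} that
\begin{equation}\label{e:upper}
\IC(\hat T)\le\IC(T^\circ)\le\IC^*+C(\nu+\|w\|^2).
\end{equation}

\paragraph{Step 4: a lower bound on the criterion.}
This step needs only $a\ge(1+10\epsilon)a_{\rm stat}$. For $|T|\le s_{\max}$, put $h=\hb^T-\tb$, $A=S\setminus T$ and $B=T\setminus S$. Let $D(T)=L(|A|+|B|)$ if $|T|\le s/\epsilon$, and $D(T)=\Lambda(|T|)$ otherwise. We prove that, for all such $T$,
\begin{equation}\label{e:ic}
\IC(T)-\IC^*\ge\frac\epsilon4\|Xh\|^2+\epsilon D(T)-C(s/L^2+\|w\|^2).
\end{equation}
Write $\mathcal E=\|Xh\|^2-2\ip r{Xh}$, so that
\[
\IC(T)-\IC^*=\mathcal E-2\ip w{Xh}+\omega\{\Lambda(|T|)-\Lambda(s)\}.
\]
Since $2\ip w{Xh}\le(\epsilon/4)\|Xh\|^2+4\|w\|^2/\epsilon$, it suffices to show that
\begin{equation}\label{e:suff}
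\mathcal E+\omega\{\Lambda(|T|)-\Lambda(s)\}\ge\frac\epsilon2\|Xh\|^2+\epsilon D(T)-Cs/L^2 .
\end{equation}
As $\ip r{Xh}=\ip{(P_{S\cup B}-P_S)\xi}{Xh}$, we have for $0<t<1$
\begin{equation}\label{e:crude}
\mathcal E\ge t\|Xh\|^2-\|(P_{S\cup B}-P_S)\xi\|^2/(1-t).
\end{equation}

\emph{Case $|T|>s/\epsilon$.} Take $t=\epsilon$ in \eqref{e:crude}. By \eqref{e:global}, $\mathcal E\ge\epsilon\|Xh\|^2-2(1+4\epsilon)\Lambda(|T|)$. Also $\Lambda(s)\le(\epsilon+o(1))\Lambda(|T|)$, so \eqref{e:omega} gives $\omega\{\Lambda(|T|)-\Lambda(s)\}\ge2(1+6\epsilon)\Lambda(|T|)$. This proves \eqref{e:suff}.

\emph{Case $|T|\le s/\epsilon$.} Here we use the nearest-point argument familiar from tests between convex hypotheses. Let $P=I-P_{S\setminus A}$. For $u$ supported in $S^c$, define
\[
v(u)=P(X\beta^*_A-Xu),\qquad J(u)=\|v(u)\|^2+(\theta/s)\|u\|_1^2 .
\]
We can write $v(u)=Xh'$ with $h'_A=\beta^*_A$ and $h'_{S^c}=-u$. Since $\|h'\|_1^2\le2s\|h'_S\|^2+2\|u\|_1^2$, inequality \eqref{e:transfer} gives
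\begin{equation}\label{e:J}
J(u)\ge(\phi-\theta)a^2|A|+\phi\|u\|^2 .
\end{equation}
Let $u_0$ minimize $J$ and put $v_0=v(u_0)$. These are deterministic and depend on $T$ only through $A$. The function $J(u)-\|v(u)-v_0\|^2$ is convex and has the same subdifferential as $J$ at $u_0$. Hence
\[
J(u)\ge J(u_0)+\|v(u)-v_0\|^2 .
\]

Take $u=\hb^T_B$ and $v=v(u)$. Since $|B|\le s/\epsilon$ and $\theta\le\epsilon^2\phi$, \eqref{e:J} gives $(\theta/s)\|u\|_1^2\le\epsilon\phi\|u\|^2\le\epsilon J(u)$. Therefore
\[
\|v\|^2\ge(1-\epsilon)\{J(u_0)+\|v-v_0\|^2\}.
\]
Moreover $P(r-Xh)=P\xi+v$ and $\|r\|\le\|P\xi\|$, so
\[
\mathcal E=\|r-Xh\|^2-\|r\|^2\ge\|v\|^2+2\ip\xi v .
\]
Let $\Pi_{A,B}$ project onto the span of $v(0)$, $v_0$ and the columns of $PX_B$. Its rank is at most $|B|+2|A|$, because $v(0)=v_0=0$ when $A=\emptyset$. Split $\ip\xi v=\ip\xi{v_0}+\ip\xi{v-v_0}$, complete both squares, and use $\|v_0\|^2\le J(u_0)$. This yields
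\begin{equation}\label{e:fine}
\mathcal E\ge(1-2\epsilon)J(u_0)-\frac{\|\Pi_{A,\emptyset}\xi\|^2}{\epsilon}-\frac{\|\Pi_{A,B}\xi\|^2}{1-\epsilon}.
\end{equation}

Add $1-\epsilon$ times \eqref{e:fine} to $\epsilon$ times \eqref{e:crude} with $t=1/2$. Apply \eqref{e:local} to both families of projections. By \eqref{e:J},
\[
(1-\epsilon)(1-2\epsilon)J(u_0)\ge(1-3\epsilon)\phi a^2|A|\ge2(1+14\epsilon)L|A|,
\]
and so
\[
\mathcal E\ge\frac\epsilon2\|Xh\|^2+2(1+14\epsilon)L|A|-2(1+2\epsilon)L|B|-C\sqrt L(|A|+|B|)-Cs/L^2 .
\]
Uniformly in $0\le|T|\le s/\epsilon$, we have $\Lambda(|T|)-\Lambda(s)=(|B|-|A|)\{L+O(1)\}$. By \eqref{e:omega}, adding the penalty leaves coefficients of at least $6\epsilon L-O(\sqrt L)$ on both $|A|$ and $|B|$. This proves \eqref{e:suff}.

\paragraph{Step 5: the error bounds.}
Combining \eqref{e:upper} and \eqref{e:ic} gives
\begin{equation}\label{e:That}
\|X(\hb^{\hat T}-\tb)\|^2+D(\hat T)\le C(\nu+\|w\|^2).
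\end{equation}
If $|\hat T|\le s/\epsilon$, then $\tau(|\hat T|)\le Cs/L$. Otherwise $\tau(|\hat T|)\le D(\hat T)$. The definition of admissibility therefore gives
\[
\|X(\hb-\tb)\|^2\le C(s/L+\|w\|^2).
\]
If $\|w\|^2=o(sL)$, then \eqref{e:That} forces $|\hat T|\le s/\epsilon$, and $|\hat S\triangle S|\le C(s+\|w\|^2)/L=o(s)$. Thus $\hb-\tb$ is $2s$-sparse and $\phi\|\hb-\tb\|^2\le\|X(\hb-\tb)\|^2$. Since $X(\tb-\beta^*)=P_S\xi-w$, Theorem~\ref{t:general} and parts (a) and (c) of Theorem~\ref{t:adapt} follow.

\paragraph{Step 6: exact recovery.}
Assume the condition of Theorem~\ref{t:adapt}(b), so that $w=0$. Theorem~\ref{t:known}(b), applied to the run in Step 2, shows that $S\in\mathcal C$. Put $\hat\lambda=(1+\epsilon)\hat\sigma\sqrt{2\log p}$. Since $(1+\epsilon)\sqrt{1-\epsilon}>1$, we have $\|z\|_\infty\le\hat\lambda$. By \eqref{e:That}, $\tau(|\hat T|)=(1+o(1))s/L$, while $\nu=o(s/L)$. Hence $S$ is admissible. A union bound also gives
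\[
a_0:=\min_{j\in S}|\tb_j|\ge(1+9\epsilon)\sqrt{2\log p}/\phi>\hat\lambda/\phi .
\]
By line 4, every entry of $\hb$ on $\hat S$ has magnitude at least $a_0$. So $h=\hb-\tb$ satisfies $|h_j|\ge a_0$ on $\hat S\triangle S$. The vector $g=X^\top(y-X\hb)$ vanishes on $\hat S$, and $z$ vanishes on $S$. Consequently
\[
\phi\|h\|^2\le\|Xh\|^2=\ip{z-g}{h}\le\hat\lambda\|h_{\hat S\triangle S}\|_1\le(\hat\lambda/a_0)\|h\|^2 .
\]
This forces $h=0$ and $\hat S=S$. \qed

\section{Proofs of Lemma~\ref{l:comp} and Theorems~\ref{t:stat} and~\ref{t:lower}}\label{ap:stat}
\begin{proof}[Proof of Lemma~\ref{l:comp}]
Let the prior put mass $\pi_i>0$ on $\beta_i$, whose support is $T_i$. In the experiment $G_t$, let $\zeta_i$ be the log-likelihood ratio of $\beta_i$ against $0$. Under $\beta=0$, the vector $\zeta$ is Gaussian with mean $-\beta_i^\top G_t\beta_i/2$ and covariance $\beta_i^\top G_t\beta_j$. Write $\E_0$ for this expectation, and put
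\[
x_T=\sum_{i:T_i=T}\pi_ie^{\zeta_i},\qquad\mu_T=x_T^{-1}\sum_{i:T_i=T}\pi_ie^{\zeta_i}\beta_i\in\mathcal K_T,\qquad\bar x=\sum_Tx_T .
\]
Let $f$ be either $\sum_Tx_T\log(x_T/\bar x)$ or $\|x\|_q$ with $q>1$. Both are homogeneous of degree one. Since $\bar x$ is the marginal likelihood ratio, $\Psi(t)=\E_0f(x)$ is the expected value of $f$ at the posterior distribution of the support.

Write $\Phi(\zeta)=f(x)$, and let $f_{TT'}$ denote second derivatives of $f$. The function $\Phi$ and its first two derivatives grow at most exponentially, and
\[
\partial_i\partial_j\Phi=f_{T_iT_j}\pi_ie^{\zeta_i}\pi_je^{\zeta_j}+1\{i=j\}\partial_i\Phi .
\]
Gaussian integration by parts gives
\[
\Psi'(t)=\frac12\sum_{i,j}\beta_i^\top K\beta_j\,\E_0\partial_i\partial_j\Phi-\frac12\sum_i\beta_i^\top K\beta_i\,\E_0\partial_i\Phi
=\frac12\E_0\sum_{T,T'}f_{TT'}x_Tx_{T'}\,\mu_T^\top K\mu_{T'} .
\]
Homogeneity implies $\sum_{T'}f_{TT'}x_{T'}=0$. Therefore
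\[
\Psi'(t)=-\frac14\E_0\sum_{T\ne T'}f_{TT'}x_Tx_{T'}\,(\mu_T-\mu_{T'})^\top K(\mu_T-\mu_{T'}).
\]
For the first choice of $f$, $\Psi(t)=-H(G_t)$ and $f_{TT'}=-1/\bar x$ when $T\ne T'$. This gives \eqref{e:dH} and the monotonicity of $H$. For the second, $f_{TT'}=(1-q)(x_Tx_{T'})^{q-1}\|x\|_q^{1-2q}\le0$, so $\Psi(1)\ge\Psi(0)$. As $q\to\infty$, $\Psi(t)\to1-e(G_t)$.
\end{proof}

We use the minimax theorem of \citet[Chapter~2]{lecam1986} in the following form. In a dominated experiment, suppose the loss is bounded below and lower semicontinuous on a compact metric action space. Then the minimax risk over randomized rules is attained, and equals the supremum of the Bayes risks over finitely supported priors. For squared error we add a point at infinity to $\R^p$; randomization is then removed by Jensen's inequality.

We also use a form of Fano's inequality. If an estimate $\hat S$ of a random support $S$ has $\E|\hat S\triangle S|\le D\le p$, then subadditivity and concavity of entropy give
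\begin{equation}\label{e:fano}
H(S\mid\text{data})\le H(\hat S\triangle S)\le D\log(ep/D).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:stat}]
Let $G=X^\top X$ and fix a finitely supported prior on $\Omega_{s,a}$. Every vector in $\mathcal K_T-\mathcal K_{T'}$ is $2s$-sparse. Lemma~\ref{l:comp} therefore applies to $G_0=t\phi I$ and $G_1=tG$ for each $t>0$.

(a) We have $e(G)\le e(\phi I)$, and the latter is at most the minimax error in the sequence model. The minimax theorem gives the first claim. Thresholding the sequence model at $(1+\epsilon/2)\sqrt{2\log p}$ and a union bound give the second.

(b) Put $t_0=1-1/L$. In the experiment $t_0\phi I$, threshold at $(2L+8\log L)^{1/2}$. For large $L$, every nonzero mean exceeds this level in magnitude by at least $(8\log L)^{1/2}$. The expected number of selection errors is thus at most $2sL^{-4}$. By Lemma~\ref{l:comp} and \eqref{e:fano},
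\[
H(t_0G)\le H(t_0\phi I)\le3sL^{-3}.
\]
Let $\mu$ be the posterior mean of $\beta$ in the experiment $tG$. Formula \eqref{e:dH} with $G_0=0$ and $G_1=G$ gives
\[
-\frac d{dt}H(tG)=\frac14\E\|X(\mu_T-\mu_{T'})\|^2\ge\frac\phi2\E\|\mu_T-\mu\|^2 .
\]
Integrate over $[t_0,1]$ and use $H\ge0$. For some $t$ in this interval, $\E\|\mu_T-\mu\|^2\le6s/(\phi L^2)$.

The Bayes risk for $G$ is at most that for $tG$, since one can add noise. With $S=\supp\beta$, the latter equals $\E\|\beta-\mu_S\|^2+\E\|\mu_S-\mu\|^2$. Given $S$, the posterior mean $\mu_S$ does at least as well as least squares on $S$. As $\tr G_{SS}^{-1}\le s/\phi$, the Bayes risk for $G$ is at most
\[
\frac{\E\tr G_{SS}^{-1}}{t_0}+\frac{6s}{\phi L^2}\le\E\tr G_{SS}^{-1}+\frac{2s}{\phi L}.
\]
Apply the minimax theorem to the loss $\|\hb-\beta\|^2-\tr G_{SS}^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
We use a low-rank version of the equicorrelated design of \citet{gao2025}. Normalized random sign matrices supply $Z\in\R^{(n-1)\times p}$ with unit columns and $\mathrm{RIP}(m,\delta)$, where $\delta\to0$ \citep{baraniuk2008}. Put $\alpha=\phi/(1-\delta)$, which is eventually below $1$. Let $X_j$ have first entry $\sqrt{1-\alpha}$, followed by $\sqrt\alpha Z_j$. Then $\|X_j\|=1$ and $\phi_m(X)\ge\phi$.

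Take $\beta=a1_S$, with $S$ a uniformly random $s$-set. A difference $h$ of two such vectors has coordinate sum zero, so
\[
\|Xh\|^2\le\phi'\|h\|^2,\qquad\phi'=\alpha(1+\delta)\to\phi .
\]

(a) Lemma~\ref{l:comp} gives $e(X^\top X)\ge e(\phi'I)$. In the sequence model, the Bayes rule selects the $s$ largest observations. The smallest observation on $S$ is $\sqrt{\phi'}a-\sqrt{2\log s}+O_P(1)$, and the largest off $S$ is $(1+o_P(1))\sqrt{2\log p}$. Hence $e(\phi'I)\to1$.

(b) With $\beta'$ an independent copy of $\beta$, the mutual information between $S$ and $y$ is at most
\[
\tfrac12\E\|X(\beta-\E\beta)\|^2=\tfrac14\E\|X(\beta-\beta')\|^2\le\phi'sa^2/2=(1+o(1))(1-\epsilon)^2sL .
\]
Since $\log\binom ps\ge sL$, eventually $H(S\mid y)\ge\epsilon sL$. Given any estimator, let $\hat S$ index its $s$ largest entries in magnitude and put $D=\E|\hat S\triangle S|$. By \eqref{e:fano}, $\epsilon sL\le DL+D\log(es/D)\le DL+s$, so eventually $D\ge\epsilon s/2$. By \eqref{e:top}, $\E\|\hb-\beta\|^2\ge a^2D/4\ge\epsilon sa^2/8$.
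\end{proof}

\section{Proof of Theorem~\ref{t:hard}}\label{ap:hard}
Suppose such an estimator exists. Choose $\phi'\in(\phi,1)$ and $0<\alpha<\alpha'<1$ with $\sqrt\alpha/\phi'>(1-\epsilon)/\phi$. Put $\delta=1-\phi'$ and $t=(2\alpha\log p/n)^{1/2}$, so that $t^2s\to0$.

\paragraph{The reduction.}
Take the $n\times d$ sample matrix of Hypothesis~\ref{hyp}, and draw $y\sim N(0,I_n)$ independently. Add $ty$ to each of its $d$ columns. Append $p-d$ independent standard Gaussian columns, and permute all columns uniformly at random. Call the result $X$, and write $S$ for the new positions of the planted columns. In the \emph{ideal} construction, $ty$ is added only to the planted columns.

\paragraph{The two constructions are close.}
We bound the total variation distance between the two laws of $(X,y,S)$. Condition on $y$, $S$ and $X_S$, whose joint law is the same in both. With probability tending to $1$, $\mu=t\|y\|$ satisfies $\mu^2\le2\alpha'\log p$. The remaining columns are standard Gaussian, except that the reduction shifts a uniformly random set of $d-s$ of them by $ty$.

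Introduce these shifts one at a time, conditioning on the earlier positions. Each new shift falls uniformly on one of $N\ge p/2$ columns. It changes the law by at most
\[
\frac12\E\Big|\frac1N\sum_{i=1}^N(\ell_i-1)\Big|,\qquad\ell_i=e^{\mu\zeta_i-\mu^2/2},
\]
where the $\zeta_i$ are independent standard normal. Choose $u\in(0,1)$ with $(1+u)\alpha'<1$. The inequality of \citet{vonbahr1965} states that $\E|\sum_iY_i|^{1+u}\le2\sum_i\E|Y_i|^{1+u}$ for independent centred variables. Since $\E\ell_i^{1+u}\le p^{u(1+u)\alpha'}$, the last display is at most
\[
\{8N^{-u}p^{u(1+u)\alpha'}\}^{1/(1+u)}\le Cp^{-c},
\]
with $c>0$ independent of $q$. The total distance is at most $Cs^3p^{-c}+o(1)$, which tends to $0$ for large $q$.

\paragraph{The ideal construction is a regression instance.}
Given $S$, the rows $(x_i,y_i)$ are independent and jointly Gaussian. Put $v=1_S/\sqrt s$. The component of $x_i$ orthogonal to $v$ is independent of $(\ip{x_i}v,y_i)$. Also, $\ip{x_i}v$ equals $t\sqrt s\,y_i$ plus an independent $N(0,\phi')$ variable. Gaussian conditioning gives
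\[
y\mid X,S\sim N(X\beta,\sigma^2I_n),\qquad\beta=\frac{t\,1_S}{\phi'+t^2s},\qquad\sigma^2=\frac{\phi'}{\phi'+t^2s}\le1 .
\]
The rows of $X$ have covariance $I-(\delta-t^2s)vv^\top$, whose spectrum eventually lies in $[\phi',1]$ and whose diagonal entries tend to $1$. As $m\log p=o(n)$, Gaussian concentration shows that, with probability tending to $1$, all $m$-sparse eigenvalues of $X^\top X/n$ lie in $[\phi'-o(1),1+o(1)]$, and $\|X_j\|^2/n\to1$ uniformly in $j$.

Normalize the columns. On this event the design satisfies $\mathrm{RIP}(m,1-\phi)$, and the nonzero coefficients become
\[
(1+o(1))\sqrt{2\alpha\log p}/\phi'\ge(1-\epsilon)\sigma\sqrt{2L}/\phi=a .
\]
Under the ideal law the estimator therefore has squared error at most $sa^2/8$ with probability at least $3/4-o(1)$. By \eqref{e:top}, its $s$ entries of largest magnitude then cover at least $3s/4$ elements of $S$. The same holds under the actual law with probability at least $3/4-o(1)$. Undoing the permutation and discarding appended indices contradicts Hypothesis~\ref{hyp}. \qed

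\end{document}
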